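\documentclass[12pt, reqno]{amsart}
\usepackage{colonequals}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\calE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}

\title{A Sharp Lower Bound for the $(p,q)$-Grothendieck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the best constant $K(p,q)$ in the Marcinkiewicz--Zygmund inequality for real operators from $L_{p}$ to $L_{q}$ equals $c_{p}/c_{q}$ when $1\leq q<2<p\leq 2+\frac{1}{5}\min(2-q,\frac12)$. Here $c_{r}$ is the $L_{r}$ norm of a standard Gaussian. These appear to be the first exact values in the range $q<2<p$, the case left open by Defant and Junge in 1997. Under the Unique Games Conjecture, they are also the exact thresholds for approximating the $p\to q$ norm of a matrix.
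\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq q\leq 2\leq p\leq\infty$. The $(p,q)$-Grothendieck constant $K(p,q)$ is the least $K$ such that every real matrix $A=(a_{ij})$ and all vectors $u_{j}$ in a Euclidean space satisfy
\begin{equation}\label{kdef}
\Big(\sum_{i}\Big|\sum_{j}a_{ij}u_{j}\Big|^{q}\Big)^{1/q}
\leq K\,\|A\|_{p\to q}\Big(\sum_{j}|u_{j}|^{p}\Big)^{1/p}.
\end{equation}
Here $|\cdot|$ is the Euclidean norm, and $\|A\|_{p\to q}$ is the norm of $A$ from $\ell_{p}$ to $\ell_{q}$. Writing $r^{*}$ for the conjugate exponent of $r$, transposition gives $K(p,q)=K(q^{*},p^{*})$. By approximation with simple functions, \eqref{kdef} extends to every bounded operator $T\colon L_{p}(\mu)\to L_{q}(\nu)$ on real probability spaces:
\begin{equation}\label{mz}
\Big\|\Big(\sum_{i=1}^{n}(Tf_{i})^{2}\Big)^{1/2}\Big\|_{q}
\leq K(p,q)\,\|T\|\,\Big\|\Big(\sum_{i=1}^{n}f_{i}^{2}\Big)^{1/2}\Big\|_{p}.
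\end{equation}

This family of constants arises in several ways.
\begin{itemize}
\item The endpoint $K(\infty,1)$ is Grothendieck's real constant $K_{G}$ \cite{groth53}.
\item Inequality \eqref{mz} is due to Marcinkiewicz and Zygmund \cite{mz39}, and it makes sense for all $p,q$. Following work of Gasch and Maligranda \cite{gm94}, Defant and Junge \cite{dj97} computed the best constant in \eqref{mz} and in all of its $\ell_{r}$-valued versions, with one exception. The exception is \eqref{mz} itself in the range $q<2<p$.
\item The quantity
\begin{equation}\label{sdp}
\SDP(A)\colonequals\max\Big\{\sum_{i,j}a_{ij}\,v_{i}\cdot u_{j}\colon\ \big\|(|u_{j}|)_{j}\big\|_{\ell_{p}}\leq1,\ \big\|(|v_{i}|)_{i}\big\|_{\ell_{q^{*}}}\leq1\Big\}
\end{equation}
is the value of a convex program in the Gram matrix of the vectors, so it can be computed efficiently to any accuracy \cite{nesterov98,bgglt18}. It is a relaxation of $\|A\|_{p\to q}$, and $K(p,q)$ is its integrality gap.
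\end{itemize}

Throughout, $Z$ is a standard Gaussian, $M_{r}\colonequals\E|Z|^{r}$ and $c_{r}\colonequals M_{r}^{1/r}$.

\subsection{Upper Bounds on \texorpdfstring{$K(p,q)$}{K(p,q)}}
The Gaussian averaging argument of \cite{mz39} gives
\begin{equation}\label{upper}
K(p,q)\leq c_{p}/c_{q},\qquad\forall\,p<\infty.
\end{equation}
Steinberg \cite{steinberg05} obtained the same bound by rounding \eqref{sdp}. The right side of \eqref{upper} tends to infinity with $p$, whereas Krivine \cite{krivine74} proved that $K(p,q)\leq K_{G}$. So \eqref{upper} is not sharp for large $p$. Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{bgglt18} generalized Krivine rounding to prove
$$K(p,q)\leq\frac{1.00863}{\log(1+\sqrt{2})}\cdot\frac{1}{c_{p^{*}}c_{q}}.$$

\subsection{Lower Bounds on \texorpdfstring{$K(p,q)$}{K(p,q)}}
The standard lower bound is
\begin{equation}\label{lower}
K(p,q)\geq\frac{1}{c_{p^{*}}c_{q}}.
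\end{equation}
It is an equality when $p=2$ or $q=2$. It is also NP-hard to approximate $\|A\|_{p\to q}$ within any factor smaller than the right side of \eqref{lower} \cite{bgglt23}. For $q<2<p$, a gap remains between this hardness factor and all of the upper bounds above.

Much more is known at the point $(\infty,1)$, where \eqref{lower} reads $K_{G}\geq\pi/2$. Davie \cite{davie84} and Reeds \cite{reeds91} proved $K_{G}\geq1.6769\ldots$. Their bound was improved by Heilman \cite{heilman26} and by Jones and Malavolta \cite{jm26}, and then by Saha et al.\ \cite{saha26}. Heilman, Jones and Malavolta \cite{hjm26} have now shown that $1.773\leq K_{G}\leq1.7799$. To our knowledge, $K(p,q)$ has not been determined for any pair with $q<2<p$.

\subsection{Brief Review of the Existing Lower Bound}\label{briefsec}
Let $\gamma_{n}$ be the standard Gaussian measure on $\R^{n}$, and let $P_{k}$ be the orthogonal projection of $L_{2}(\gamma_{n})$ onto the Hermite polynomials of degree $k$. We call
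\begin{equation}\label{qdef}
Q=\sum_{k\geq0}m_{k}P_{k}
\end{equation}
an \emph{admissible multiplier} if $m_{1}=1$ and $|m_{k}|\leq1$ for all $k$. We write $\|Q\|_{p\to q}$ for the supremum over $n$ of its norm from $L_{p}(\gamma_{n})$ to $L_{q}(\gamma_{n})$. In high dimensions $Q$ nearly fixes the map $x\mapsto x/|x|$, and therefore (Lemma \ref{lowlem})
\begin{equation}\label{klb}
K(p,q)\geq1/\|Q\|_{p\to q}.
\end{equation}

The bound \eqref{lower} is the case $Q=P_{1}$. Write $[t]^{a}\colonequals|t|^{a}\sgn(t)$, and let $z=u\cdot x$ for a unit vector $u$. By H\"older's inequality $\|P_{1}\|_{p\to q}=c_{p^{*}}c_{q}$. The pairs maximizing $\langle P_{1}f,g\rangle$ subject to $\|f\|_{p}=\|g\|_{q^{*}}=1$ are the normalizations of $f=[z]^{p^{*}-1}$ and $g=[z]^{q-1}$.

\subsection{Our Contribution}
The idea of \cite{heilman26}, found independently in \cite{jm26}, is to subtract a multiple of $P_{3}$ from a known operator. This does not change the vector value. It does decrease the scalar norm, provided $\langle P_{3}f,g\rangle$ is uniformly positive on the maximizers. It is also suggested in \cite{heilman26} that one should go on to subtract a multiple of $P_{5}$.

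The same test succeeds for $P_{1}$ whenever $q<2<p$. By Lemma \ref{momlem}, every maximizing pair satisfies $\langle P_{3}f,g\rangle=\frac16(2-p^{*})(2-q)c_{p^{*}}c_{q}>0$. For $p$ near $2$, we carry the perturbation through all odd levels. The resulting operator is
\begin{equation}\label{rdef}
R_{p,q}\colonequals P_{1}+\sum_{j\geq1}\Big(\prod_{i=1}^{j}\frac{2i-p}{2i-q}\Big)P_{2j+1}
=P_{1}-\frac{p-2}{2-q}\Big(P_{3}+\frac{4-p}{4-q}P_{5}+\cdots\Big).
\end{equation}
We compute its norm exactly, and \eqref{klb} then meets \eqref{upper}.

\begin{theorem}[\textbf{Main}]\label{mainthm}
Let $1\leq q<2<p\leq2+\frac15\min(2-q,\frac12)$. Then
$$K(p,q)=c_{p}/c_{q}.$$
\end{theorem}

For example, $K(p,1)=\sqrt{\pi/2}\,c_{p}$ for $2<p\leq 2.1$. By transposition, $K(\infty,q)=\sqrt{\pi/2}\,c_{q^{*}}$ for $21/11\leq q<2$. Near the point $(2,2)$ we also find the slope of the curve at which \eqref{upper} stops being sharp.

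\begin{theorem}\label{slopethm}
For each $\kappa\in(0,1)$ there is $q_{\kappa}<2$ such that $K(p,q)=c_{p}/c_{q}$ whenever $q_{\kappa}\leq q<2<p\leq2+\kappa(2-q)$. On the other hand, $K(p,q)<c_{p}/c_{q}$ whenever $1\leq q<2$ and $2+(2-q)<p<\infty$.
\end{theorem}

Theorem \ref{mainthm} has a consequence for the whole range of exponents. The bound \eqref{lower} is never sharp when $q<2<p$, and its error can be determined up to absolute constants.

\begin{theorem}\label{globalthm}
There are absolute constants $C_{1},C_{2}>0$ such that, for all $1\leq q<2<p\leq\infty$,
$$\frac{e^{C_{1}\delta^{2}}}{c_{p^{*}}c_{q}}\leq K(p,q)\leq\frac{e^{C_{2}\delta^{2}}}{c_{p^{*}}c_{q}},
\qquad\text{where }\ \delta\colonequals\min\Big(\frac12-\frac1p,\ \frac1q-\frac12\Big).$$
\end{theorem}

These bounds transfer to computational hardness by the method of Khot and O'Donnell \cite{ko09} and of Raghavendra and Steurer \cite{rs09}, who treated $(p,q)=(\infty,1)$.

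\begin{theorem}\label{hardthm}
Assume the Unique Games Conjecture, and let $1\leq q<2<p\leq\infty$. It is NP-hard to approximate $\|A\|_{p\to q}$ within any constant factor smaller than $K(p,q)$.
\end{theorem}

Under this conjecture, then, the approximation threshold is exactly $c_{p}/c_{q}$ in the range of Theorem \ref{mainthm}, and the hardness factor of \cite{bgglt23} is not the threshold for any $q<2<p$.

To bound the norm of $R=R_{p,q}$, we write a given function as $f=\alpha z+\varphi$ with $P_{1}\varphi=0$. H\"older's inequality bounds $\|Rf\|_{q}^{2}/c_{q}^{2}$ from above, and $\|f\|_{p}^{2}/c_{p}^{2}$ from below, by weighted $L_{2}$ norms. Both bounds are equalities at $\varphi=0$. We compare them using two facts.
\begin{itemize}
\item[(a)] $R\,[z]^{q-1}/M_{q}=[z]^{p-1}/M_{p}$. This makes the terms that are linear in $\varphi$ agree.
\item[(b)] If $p-2$ is small compared to $2-q$, then
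\begin{equation}\label{weighted}
\frac{\E\big[|z|^{q-2}(R\varphi)^{2}\big]}{M_{q}}\leq\frac{\E\big[|z|^{p-2}\varphi^{2}\big]}{M_{p}},
\qquad\forall\,\varphi\in L_{p}(\gamma_{n})\text{ with }P_{1}\varphi=0.
\end{equation}
This handles the terms that are quadratic in $\varphi$.
\end{itemize}
Statement (a) is the Euler--Lagrange equation for $z$ to be a maximizer, and it determines the coefficients in \eqref{rdef}.

\subsection{Technical Challenges}
In \cite{heilman26}, functions near the set of maximizers and functions far from it are estimated separately. That suffices for a strict inequality, but an exact value leaves no room for error terms. We replace the two cases by a change of density in the sense of Maurey \cite{maurey74}. The density depends on the direction of $P_{1}f$, so it applies to all $f$ at once.

The cost is that the weight on the left of \eqref{weighted} is infinite on the hyperplane $\{z=0\}$, where the weight on the right vanishes. Small coefficients in \eqref{rdef} are therefore not enough. We also need their decay, which we exploit through a dimension-free Hardy inequality. Finally, $|z|^{q-2}$ is not integrable when $q=1$. We reach small $q$ by embedding $L_{3/2}$ isometrically into $L_{q}$.

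\subsection{Organization}
Section \ref{secreview} reviews the relation between $K(p,q)$ and admissible multipliers. Section \ref{secmoments} proves (a). Section \ref{secdensity} reduces the norm of $R_{p,q}$ to (b), which is proved in Sections \ref{sechardy} and \ref{secnorm}. Theorems \ref{mainthm}, \ref{slopethm} and \ref{globalthm} are proved in Section \ref{secmain}, and Theorem \ref{hardthm} in Section \ref{sechard}.

\subsection{Conclusions and Future Directions}
For $q<p\leq2$, the sharpness of \eqref{upper} can be explained by the isometric embedding of $L_{p}$ into $L_{q}$. No such embedding exists for $p>2$. Our results show that \eqref{upper} nevertheless remains sharp for a while, and that a Hermite perturbation of $P_{1}$ is exactly extremal there.

We do not determine $K(p,q)$ for all $q<2<p$, a problem that includes the value of $K_{G}$. The constant $1/5$ in Theorem \ref{mainthm} is not optimal. It would be interesting to find, for each $q$, the largest $p$ for which \eqref{upper} is an equality. For $q=1$ this number lies between $2.1$ and $3$.

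\subsection{Remark on the Complex Case}
All scalars in this paper are real. For a complex Gaussian $z$, the weight $|z|^{q-2}$ is integrable even when $q=1$. We therefore expect a complex version of Theorem \ref{mainthm} on a larger region, but we have not worked this out.

\subsection{Summary of Notation}
\begin{itemize}
\item $\gamma_{n}$ is the standard Gaussian measure on $\R^{n}$, and $\gamma_{1}(t)$ also denotes its density on $\R$.
\item For functions on $\R^{n}$, the symbols $\E$, $\|\cdot\|_{r}$ and $\langle\cdot,\cdot\rangle$ refer to $\gamma_{n}$.
\item $M_{r}=\E|Z|^{r}=2^{r/2}\Gamma(\frac{r+1}{2})/\sqrt{\pi}$ for $r>-1$, and $c_{r}=M_{r}^{1/r}$ for $r\geq1$.
\item $H_{k}$ is the monic Hermite polynomial of degree $k$, so $H_{3}(t)=t^{3}-3t$.
\item $P_{k}$ is the projection onto the Hermite polynomials of degree $k$.
\item $[t]^{a}=|t|^{a}\sgn(t)$, and $z=u\cdot x$ for a unit vector $u\in\R^{n}$.
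\item $R=R_{p,q}$ is the operator in \eqref{rdef}.
\item $\calE(p,q)\colonequals c_{p^{*}}c_{q}K(p,q)$ is the ratio of the two sides of \eqref{lower}.
\end{itemize}

\section{Review of Hermite Multipliers}\label{secreview}

In this section $1\leq q\leq2\leq p\leq\infty$. For $(p,q)=(\infty,1)$, the duality below is \cite[Section 2]{hjm26}, which builds on \cite{rs09,nr14}. We adapt that argument to general exponents.

\begin{lemma}[Lower bound from a multiplier]\label{lowlem}
Let $q\leq r\leq2$, and let $Q$ be admissible. Then
$$K(p,q)\,\|Q\|_{p\to r}\geq c_{r}/c_{q}.$$
\end{lemma}

\begin{proof}
Since $1\leq q\leq r\leq 2$, there is a linear isometry $J\colon L_{r}(\gamma_{n})\to L_{q}(\nu)$ for some probability measure $\nu$ \cite{bdk66}. Let $F(x)\colonequals x/|x|$, with coordinates $F_{1},\ldots,F_{n}$. Let $\theta_{n}\colonequals n^{-1/2}\int|x|\,d\gamma_{n}$, so that $\theta_{n}\to1$. By rotation invariance, for every $a\in\R^{n}$,
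$$\|a\cdot F\|_{2}=|a|/\sqrt{n},\qquad P_{1}(a\cdot F)=\theta_{n}\,(a\cdot x)/\sqrt{n}.$$
As $Q$ is admissible, $Q(a\cdot F)-P_{1}(a\cdot F)$ has norm at most $\sqrt{1-\theta_{n}^{2}}\,|a|/\sqrt{n}$ in $L_{2}$, and hence in $L_{r}$. Therefore
$$\Big\|\sum_{i}a_{i}JQF_{i}\Big\|_{q}=\|Q(a\cdot F)\|_{r}\geq\Big(\theta_{n}c_{r}-\sqrt{1-\theta_{n}^{2}}\Big)\frac{|a|}{\sqrt{n}}.$$
Take the $L_{q}(\gamma_{n})$ norm of both sides in the variable $a$. This gives
$$c_{q}\Big\|\Big(\sum_{i}(JQF_{i})^{2}\Big)^{1/2}\Big\|_{q}\geq c_{r}-o(1),\qquad\text{as }n\to\infty.$$
Since $|F|=1$, inequality \eqref{mz} for $T=JQ$ bounds the left side by $c_{q}K(p,q)\|Q\|_{p\to r}$.
\end{proof}

Let $\mathcal{C}\subset\ell_{1}$ be the convex hull of all sequences $(\langle P_{k}f,g\rangle)_{k\geq0}$, where $n\geq1$ and $f,g\colon\R^{n}\to\R$ satisfy $\|f\|_{p}\leq1$ and $\|g\|_{q^{*}}\leq1$.

\begin{lemma}[Upper bound from a rounding]\label{roundlem}
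Every $b\in\mathcal{C}$ satisfies
$$\frac{1}{K(p,q)}\geq b_{1}-\sum_{k\neq1}|b_{k}|.$$
\end{lemma}

\begin{proof}
Fix $A$. Write an optimal solution of \eqref{sdp} as $u_{j}=\alpha_{j}\hat{u}_{j}$ and $v_{i}=\beta_{i}\hat{v}_{i}$, with $\alpha_{j},\beta_{i}\geq0$ and unit vectors $\hat{u}_{j},\hat{v}_{i}\in\R^{d}$. Put
$$\sigma_{k}\colonequals\sum_{i,j}a_{ij}\beta_{i}\alpha_{j}(\hat{v}_{i}\cdot\hat{u}_{j})^{k}.$$
Then $\sigma_{1}=\SDP(A)$. Taking tensor powers of the unit vectors shows that $|\sigma_{k}|\leq\SDP(A)$ for all $k\geq0$.

Let $f,g$ be as in the definition of $\mathcal{C}$, and let $G$ be an $n\times d$ matrix of independent standard Gaussians. Define $x_{j}\colonequals\alpha_{j}f(G\hat{u}_{j})$ and $y_{i}\colonequals\beta_{i}g(G\hat{v}_{i})$. Since $p,q^{*}\geq2$, Jensen's inequality gives $\E\|x\|_{\ell_{p}}^{2}\leq1$ and $\E\|y\|_{\ell_{q^{*}}}^{2}\leq1$. By Cauchy--Schwarz and Mehler's formula,
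$$\|A\|_{p\to q}\geq\E\sum_{i,j}a_{ij}y_{i}x_{j}=\sum_{k\geq0}\langle P_{k}f,g\rangle\,\sigma_{k}.$$
Taking convex combinations, $\|A\|_{p\to q}\geq\sum_{k}b_{k}\sigma_{k}\geq(b_{1}-\sum_{k\neq1}|b_{k}|)\,\SDP(A)$ for all $b\in\mathcal{C}$.
\end{proof}

\begin{prop}[Duality]\label{dualprop}
$1/K(p,q)=\inf\{\|Q\|_{p\to q}\colon Q\text{ is admissible}\}$.
\end{prop}

\begin{proof}
The admissible sequences $(m_{k})$ form a convex, weak-$*$ compact subset of $\ell_{\infty}$. By Sion's minimax theorem and Lemma \ref{roundlem},
$$\inf_{Q}\|Q\|_{p\to q}=\inf_{m}\sup_{b\in\mathcal{C}}\sum_{k}m_{k}b_{k}
=\sup_{b\in\mathcal{C}}\Big(b_{1}-\sum_{k\neq1}|b_{k}|\Big)\leq\frac{1}{K(p,q)}.$$
The reverse inequality is Lemma \ref{lowlem} with $r=q$.
\end{proof}

\begin{cor}\label{monocor}
$\calE(p,q)$ is nonincreasing in $q$ and nondecreasing in $p$.
\end{cor}

\begin{proof}
Let $q\leq r\leq2$. Taking the infimum over $Q$ in Lemma \ref{lowlem} and using Proposition \ref{dualprop}, we get $c_{q}K(p,q)\geq c_{r}K(p,r)$. The claim for $p$ follows from $\calE(p,q)=\calE(q^{*},p^{*})$.
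\end{proof}

\section{Hermite Moments}\label{secmoments}

\begin{lemma}\label{momlem}
Let $j\geq0$, $r\geq1$ and $0<a<1$. Then
\begin{align}
\E\big[[Z]^{r-1}H_{2j+1}(Z)\big]&=M_{r}\prod_{i=1}^{j}(r-2i),\label{oddmom}\\
\E\big[|Z|^{-a}H_{2j}(Z)\big]&=M_{-a}\prod_{i=0}^{j-1}(-a-2i).\label{evenmom}
\end{align}
\end{lemma}

\begin{proof}
The identities $(H_{k}\gamma_{1})'=-H_{k+1}\gamma_{1}$ and $tH_{k+1}=H_{k+2}+(k+1)H_{k}$ give
$$(tH_{k}\gamma_{1})'=-(H_{k+2}+kH_{k})\gamma_{1}.$$
Multiply by $t^{b}$ with $b>-1$, and integrate by parts on $(0,\infty)$. The boundary terms vanish, so
$$\int_{0}^{\infty}t^{b}H_{k+2}(t)\gamma_{1}(t)\,dt=(b-k)\int_{0}^{\infty}t^{b}H_{k}(t)\gamma_{1}(t)\,dt.$$
Both formulas follow by induction on $j$, with $b=r-1$ and $b=-a$ respectively.
\end{proof}

We can now prove (a).

\begin{lemma}\label{eulerlem}
Let $1<q<2<p<3$. Then $R$ is bounded and self-adjoint on $L_{2}(\gamma_{n})$, and
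\begin{equation}\label{euler}
\frac{R\,[z]^{q-1}}{M_{q}}=\frac{[z]^{p-1}}{M_{p}}.
\end{equation}
If also $p-2\leq2-q$, then $R$ is admissible.
\end{lemma}

\begin{proof}
The factors with $i\geq2$ in \eqref{rdef} lie in $(0,1)$. So every coefficient of $R$ beyond level one has absolute value at most $(p-2)/(2-q)$. Both sides of \eqref{euler} are odd, square integrable functions of $z$. By \eqref{oddmom}, each has inner product $\prod_{i=1}^{j}(p-2i)$ with $H_{2j+1}(z)$.
\end{proof}

The third moment in \eqref{oddmom} also shows when \eqref{upper} can be improved.

\begin{prop}\label{failprop}
Let $1\leq q<2<p<\infty$. Then \eqref{upper} holds, and it is strict if $p-2>2-q$.
\end{prop}

\begin{proof}
For $t\geq0$, let $f_{t}\colonequals z-tH_{3}(z)$ and $g\colonequals[z]^{q-1}/c_{q}^{q-1}$, so that $\|g\|_{q^{*}}=1$. By \eqref{oddmom},
$$\langle P_{1}f_{t},g\rangle=c_{q},\qquad\langle P_{3}f_{t},g\rangle=t(2-q)c_{q},\qquad
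\frac{d}{dt}\Big|_{t=0}\|f_{t}\|_{p}=-(p-2)c_{p}.$$
No other level contributes. Lemma \ref{roundlem} for the pair $f_{t}/\|f_{t}\|_{p}$ and $g$ gives
$$\frac{1}{K(p,q)}\geq\frac{c_{q}}{c_{p}}\cdot\frac{1-t(2-q)}{1-t(p-2)+o(t)}.$$
Take $t=0$ for the first claim, and $t>0$ small for the second.
\end{proof}

\section{Change of Density}\label{secdensity}

\begin{lemma}\label{densitylem}
Let $1<q<2<p<3$. Suppose that \eqref{weighted} holds for all $n\geq1$ and all unit vectors $u\in\R^{n}$. Then $\|R\|_{p\to q}=c_{q}/c_{p}$.
\end{lemma}

\begin{proof}
Since $Rz=z$, the norm is at least $c_{q}/c_{p}$. Conversely, let $f\in L_{p}(\gamma_{n})$. Choose a unit vector $u$ and $\alpha\geq0$ with $P_{1}f=\alpha z$, and put $\varphi\colonequals f-\alpha z$. Then $P_{1}\varphi=0$ and $Rf=\alpha z+R\varphi$.

\smallskip
\textbf{Step 1: passing to weighted $L_{2}$ norms.}
For any function $w$, H\"older's inequality with exponents $2/q$ and $2/(2-q)$ gives
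$$\E|w|^{q}=\E\Big[\big(|z|^{q-2}w^{2}\big)^{q/2}\,|z|^{q(2-q)/2}\Big]
\leq\big(\E[|z|^{q-2}w^{2}]\big)^{q/2}M_{q}^{1-q/2}.$$
With exponents $p/(p-2)$ and $p/2$, it gives $\E[|z|^{p-2}f^{2}]\leq M_{p}^{1-2/p}\|f\|_{p}^{2}$. Hence
\begin{equation}\label{holder}
\frac{\|Rf\|_{q}^{2}}{c_{q}^{2}}\leq\frac{\E[|z|^{q-2}(Rf)^{2}]}{M_{q}},
\qquad
\frac{\E[|z|^{p-2}f^{2}]}{M_{p}}\leq\frac{\|f\|_{p}^{2}}{c_{p}^{2}}.
\end{equation}

\smallskip
\textbf{Step 2: comparing the weighted norms.}
Expanding the squares,
\begin{align*}
\frac{\E[|z|^{q-2}(Rf)^{2}]}{M_{q}}
&=\alpha^{2}+2\alpha\frac{\langle[z]^{q-1},R\varphi\rangle}{M_{q}}+\frac{\E[|z|^{q-2}(R\varphi)^{2}]}{M_{q}},\\
\frac{\E[|z|^{p-2}f^{2}]}{M_{p}}
&=\alpha^{2}+2\alpha\frac{\langle[z]^{p-1},\varphi\rangle}{M_{p}}+\frac{\E[|z|^{p-2}\varphi^{2}]}{M_{p}}.
\end{align*}
The middle terms are equal, by \eqref{euler} and the self-adjointness of $R$. By \eqref{weighted}, the last term of the first line is at most that of the second. So \eqref{holder} gives $\|Rf\|_{q}/c_{q}\leq\|f\|_{p}/c_{p}$.
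\end{proof}

\section{A Gaussian Hardy Inequality}\label{sechardy}

For $0<s<1$ and $k\geq0$, define
\begin{equation}\label{lamdef}
\lambda_{k}(s)\colonequals2^{-s/2}\,\frac{\Gamma(\frac{1-s}{4})^{2}}{\Gamma(\frac{1+s}{4})^{2}}\cdot\frac{\Gamma(\frac{2k+1+s}{4})}{\Gamma(\frac{2k+1-s}{4})}.
\end{equation}
The next lemma is a Gaussian form of the fractional Hardy inequality. Its proof is Schur's test with a power of $|z|$ as the test function, which is the standard approach in Euclidean space; see e.g.\ \cite{fls08}.

\begin{lemma}\label{hardylem}
Let $0<s<1$. For every $F\in L_{2}(\gamma_{n})$,
\begin{align}
\sum_{k\geq0}\frac{\|P_{k}F\|_{2}^{2}}{\lambda_{k}(s)}&\leq\E\big[|z|^{s}F^{2}\big],\label{hardy1}\\
\E\big[|z|^{-s}F^{2}\big]&\leq\sum_{k\geq0}\lambda_{k}(s)\|P_{k}F\|_{2}^{2}.\label{hardy2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: an averaged noise operator.}
Let $t\colonequals(1-s)/2$. Let $X,X'\sim\gamma_{n}$ and $B\sim\mathrm{Beta}(t/2,s/2)$ be independent, and put $Y\colonequals\sqrt{B}\,X+\sqrt{1-B}\,X'$. Then $(X,Y)$ and $(Y,X)$ have the same law. So $UF(x)\colonequals\E[F(Y)\mid X=x]$ defines a symmetric operator that is a contraction on each $L_{r}(\gamma_{n})$. By Mehler's formula, $U=\sum_{k}a_{k}P_{k}$ with
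\begin{equation}\label{adef}
a_{k}=\E B^{k/2}=\frac{\Gamma(\frac{s+t}{2})\,\Gamma(\frac{t+k}{2})}{\Gamma(\frac{t}{2})\,\Gamma(\frac{s+t+k}{2})},
\qquad\text{in particular}\quad a_{2j}=\prod_{i=0}^{j-1}\frac{t+2i}{s+t+2i}.
\end{equation}

\smallskip
\textbf{Step 2: the test function.}
Let $w\colonequals|z|^{-s-t}$. We claim that
\begin{equation}\label{testeq}
Uw=\Lambda|z|^{-t},\qquad\text{where }\ \Lambda\colonequals\frac{M_{-s-t}}{M_{-t}}=2^{-s/2}\frac{\Gamma(\frac{1-s}{4})}{\Gamma(\frac{1+s}{4})}.
\end{equation}
Since $s+t<1$, both sides are even functions of $z$ that lie in $L_{r}$ for some $r>1$. By \eqref{evenmom} and \eqref{adef}, each has integral $M_{-s-t}\prod_{i=0}^{j-1}(-t-2i)$ against $H_{2j}(z)$. Polynomials are dense in $L_{r^{*}}(\gamma_{1})$, so \eqref{testeq} follows.

\smallskip
\textbf{Step 3: Schur's test.}
Almost surely,
$$2F(X)F(Y)\leq F(X)^{2}\frac{w(Y)}{w(X)}+F(Y)^{2}\frac{w(X)}{w(Y)}.$$
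Taking expectations and using the symmetry of $(X,Y)$,
$$\sum_{k}a_{k}\|P_{k}F\|_{2}^{2}=\E[F(X)F(Y)]\leq\E\Big[F^{2}\,\frac{Uw}{w}\Big]\stackrel{\eqref{testeq}}{=}\Lambda\,\E\big[|z|^{s}F^{2}\big].$$
This is \eqref{hardy1}, because $\Lambda/a_{k}=\lambda_{k}(s)$.

\smallskip
\textbf{Step 4: duality.}
Let $N>0$ and $G\colonequals F\min(|z|^{-s},N)$. Then $\E[|z|^{s}G^{2}]\leq\langle F,G\rangle<\infty$. By Cauchy--Schwarz and \eqref{hardy1} for $G$,
$$\langle F,G\rangle^{2}\leq\Big(\sum_{k}\lambda_{k}(s)\|P_{k}F\|_{2}^{2}\Big)\E\big[|z|^{s}G^{2}\big]
\leq\Big(\sum_{k}\lambda_{k}(s)\|P_{k}F\|_{2}^{2}\Big)\langle F,G\rangle.$$
Divide by $\langle F,G\rangle$, if it is nonzero, and let $N\to\infty$ to get \eqref{hardy2}.
\end{proof}

\section{The Norm of the Perturbed Operator}\label{secnorm}

We now prove (b), with an explicit hypothesis.

\begin{prop}\label{normprop}
Let $s\colonequals2-q$ and $s'\colonequals p-2$. Assume that $s,s'\in(0,1)$ and
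\begin{equation}\label{cond}
\frac{s'}{s}\cdot\frac{1+s}{1-s}\cdot\frac{1+s'}{1-s'}\cdot e^{(s+s')/2}\leq1.
\end{equation}
Then $R$ is admissible and $\|R\|_{p\to q}=c_{q}/c_{p}$.
\end{prop}

\begin{proof}
Condition \eqref{cond} forces $s'\leq s$, so $R$ is admissible by Lemma \ref{eulerlem}. By Lemma \ref{densitylem}, it remains to prove \eqref{weighted}. Let $m_{k}$ be the coefficients of $R$, and put
$$\mu_{k}\colonequals m_{k}^{2}\,\lambda_{k}(s)\,\lambda_{k}(s'),\qquad k=3,5,7,\ldots$$
If $\varphi\in L_{p}(\gamma_{n})$ and $P_{1}\varphi=0$, then
$$\E\big[|z|^{-s}(R\varphi)^{2}\big]
\stackrel{\eqref{hardy2}}{\leq}\sum_{k=3,5,\ldots}\mu_{k}\frac{\|P_{k}\varphi\|_{2}^{2}}{\lambda_{k}(s')}
\stackrel{\eqref{hardy1}}{\leq}\Big(\sup_{k}\mu_{k}\Big)\E\big[|z|^{s'}\varphi^{2}\big].$$
So it suffices to show that $\mu_{k}M_{p}/M_{q}\leq1$ for all odd $k\geq3$.

\smallskip
\textbf{Step 1: level three is the worst.}
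Let $j\geq1$. By \eqref{rdef} and \eqref{lamdef},
$$\frac{\mu_{2j+3}}{\mu_{2j+1}}=\Big(\frac{2j-s'}{2j+s}\Big)^{2}\cdot\frac{4j+3+s}{4j+3-s}\cdot\frac{4j+3+s'}{4j+3-s'}.$$
The second factor is at most $1+s/(2j)$. The third is at most $1+s'/(2j)\leq2j/(2j-s')$. So the ratio is at most $(2j-s')/(2j+s)<1$, and $\sup_{k}\mu_{k}=\mu_{3}$.

\smallskip
\textbf{Step 2: bounding $\lambda_{3}$.}
Using $\Gamma(x+1)=x\Gamma(x)$ in \eqref{lamdef},
$$\lambda_{3}(s)=\Big(\frac{1+s}{1-s}\Big)^{2}\,2^{-s/2}\,\frac{\Gamma(\frac{5-s}{4})^{2}}{\Gamma(\frac{5+s}{4})^{2}}\cdot\frac{\Gamma(\frac{7+s}{4})}{\Gamma(\frac{7-s}{4})}.$$
All four arguments of $\Gamma$ lie in $[1,2]$. On this interval $-\gamma_{E}\leq\Gamma'/\Gamma\leq1-\gamma_{E}$, where $\gamma_{E}=0.5772\ldots$ is Euler's constant. The logarithm of the product of the last three factors is thus at most
$$-\frac{s}{2}\log2+\gamma_{E}s+\frac{s}{2}(1-\gamma_{E})=\frac{1+\gamma_{E}-\log2}{2}\,s\leq0.45\,s.$$
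That is, $\lambda_{3}(s)\leq(\frac{1+s}{1-s})^{2}e^{0.45s}$. The same bound holds for $s'$.

\smallskip
\textbf{Step 3: bounding $M_{p}/M_{q}$.}
The function $r\mapsto\log M_{r}$ is convex, with $M_{2}=1$ and $M_{4}=3$. Its average slope on $[q,p]$ is at most its average slope on $[2,4]$, which is $\frac12\log3\leq0.55$. Hence $M_{p}/M_{q}\leq e^{0.55(s+s')}$.

\smallskip
Since $|m_{3}|=s'/s$, Steps 2 and 3 show that $\mu_{3}M_{p}/M_{q}$ is at most the square of the left side of \eqref{cond}.
\end{proof}

\section{Proof of Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Proposition \ref{failprop} gives $K(p,q)\leq c_{p}/c_{q}$. For the lower bound, let $r\colonequals\max(q,3/2)$, $s\colonequals2-r$ and $s'\colonequals p-2$. By assumption $s\leq1/2$ and $s'\leq s/5\leq1/10$. So the left side of \eqref{cond} is at most
$$\frac15\cdot3\cdot\frac{11}{9}\cdot e^{3/10}<\frac{11}{15}\cdot1.35=0.99.$$
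By Proposition \ref{normprop}, the multiplier $R_{p,r}$ is admissible and $\|R_{p,r}\|_{p\to r}=c_{r}/c_{p}$. Lemma \ref{lowlem} now gives
$$K(p,q)\geq\frac{c_{r}}{c_{q}}\cdot\frac{c_{p}}{c_{r}}=\frac{c_{p}}{c_{q}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopethm}]
If $0<s'\leq\kappa s$, the left side of \eqref{cond} is at most $\kappa(\frac{1+s}{1-s})^{2}e^{s}$. This is at most $1$ when $s=2-q$ is small enough. In that case, Proposition \ref{normprop}, \eqref{klb} and \eqref{upper} give $K(p,q)=c_{p}/c_{q}$. The second assertion is Proposition \ref{failprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globalthm}]
Let $h(\theta)\colonequals\log c_{1/\theta}=\theta\log M_{1/\theta}$. Then $h(1/2)=0$, and $h''(\theta)$ equals $\theta^{-3}$ times the second derivative of $r\mapsto\log M_{r}$ at $r=1/\theta$. So $h''$ is continuous and positive on $[1/4,3/4]$. By Taylor's theorem there are absolute constants $C_{3},C_{4}>0$ with
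\begin{equation}\label{taylor}
C_{3}\Big(\frac12-\frac1r\Big)^{2}\leq\log(c_{r}c_{r^{*}})\leq C_{4}\Big(\frac12-\frac1r\Big)^{2},\qquad\forall\,2\leq r\leq4.
\end{equation}

For the lower bound, let $p_{0}\colonequals\min(p,\,2+\frac15\min(2-q,\frac12))$. By Corollary \ref{monocor} and Theorem \ref{mainthm},
$$\calE(p,q)\geq\calE(p_{0},q)=c_{p_{0}}c_{p_{0}^{*}}.$$
We have $p-2\geq4\delta$, $2-q\geq2\delta$ and $\delta\leq1/2$, so $p_{0}-2\geq\delta/5$. As $p_{0}\leq2.1$, this gives $\frac12-\frac{1}{p_{0}}\geq\delta/21$. Now apply \eqref{taylor}.

For the upper bound, we may assume by transposition that $\delta=\frac12-\frac1p$. If $\delta\leq1/4$, then $p\leq4$. By \eqref{upper} we have $\calE(p,q)\leq c_{p}c_{p^{*}}$, and \eqref{taylor} applies. If $\delta>1/4$, then Corollary \ref{monocor} gives $\calE(p,q)\leq\calE(\infty,1)=2K_{G}/\pi$, which is an absolute constant.
\end{proof}

\section{Hardness of Approximation}\label{sechard}

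A Unique Games instance consists of a biregular bipartite graph on $V\cup W$, a label set $[n]$, and a permutation $\pi_{vw}$ of $[n]$ for each edge $vw$. A labeling $\ell\colon V\cup W\to[n]$ satisfies $vw$ if $\pi_{vw}(\ell(w))=\ell(v)$. The value of the instance is the largest fraction of edges that one labeling can satisfy. The Unique Games Conjecture \cite{khot02,kr08} states that, for each $\zeta>0$, there is an $n$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$.

For $F\colon\{-1,1\}^{n}\to\R$ and a degree bound $D$, write $\Inf_{i}(F)\colonequals\sum_{S\ni i,\,|S|\leq D}\widehat{F}(S)^{2}$. We use the following form of the invariance principle of \cite{moo10}; see also \cite[Section 11.6]{od14}. For all $D$ and $\eta>0$ there is a $\tau>0$ with this property. Let $\Phi$ be a multilinear polynomial of degree at most $D$, with $\E\Phi^{2}\leq1$ and all influences at most $\tau$. Let $x$ be uniform on $\{-1,1\}^{n}$, and let $X\sim\gamma_{n}$. Then $|\E\psi(\Phi(x))-\E\psi(\Phi(X))|\leq\eta$ for all $1$-Lipschitz $\psi\colon\R\to\R$.

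By Kantorovich duality, $x$ and $X$ can then be coupled so that $\|\Phi(x)-\Phi(X)\|_{1}\leq\eta$. Both $\Phi(x)$ and $\Phi(X)$ have fourth moment at most $9^{D}$, by Bonami's lemma \cite[Section 9.1]{od14}. So H\"older's inequality gives
\begin{equation}\label{couple}
\|\Phi(x)-\Phi(X)\|_{2}\leq\eta^{1/3}\big(2\cdot3^{D/2}\big)^{2/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hardthm}]
Fix $\epsilon\in(0,1)$ and write $K\colonequals K(p,q)$. We choose parameters in the following order.
\begin{itemize}
\item By Proposition \ref{dualprop}, take an admissible $Q=\sum_{k}m_{k}P_{k}$ with $\|Q\|_{p\to q}\leq1/K+\epsilon$.
\item Take $L\geq1$ such that clipping to $[-L,L]$ moves any function in the unit ball of $L_{p}$ or $L_{q^{*}}$, on a probability space, by at most $\epsilon$ in $L_{2}$. This is possible since $p,q^{*}>2$.
\item Let $\rho\colonequals\sqrt{1-\epsilon}$, and take $D\geq1$ with $\rho^{D}L\leq\epsilon/L$.
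\item By \eqref{couple} and scaling, take $\tau>0$ such that every multilinear $\Phi$ of degree at most $D$, with $\E\Phi^{2}\leq L^{2}$ and influences at most $\tau$, has a coupling with $\|\Phi(x)-\Phi(X)\|_{2}\leq\epsilon/L$.
\item Take $0<\zeta<\min(\epsilon,\,\epsilon\tau^{2}/(4DL^{6}))$, and take $n$ from the Unique Games Conjecture.
\end{itemize}

\textbf{Step 1: the reduction.}
All finite sets carry the uniform probability measure. For $f\colon W\times\{-1,1\}^{n}\to\R$, define
$$(\Pi f)(v,x)\colonequals\E_{w\sim v}\,f\big(w,(x_{\pi_{vw}(j)})_{j\in[n]}\big).$$
By biregularity, $\Pi$ is a contraction on each $L_{r}$. Let $B$ act in the variable $x$ by multiplying Fourier level $k$ by $\rho^{2k}m_{k}$ for $k\leq D$, and by $0$ for $k>D$. The reduction outputs $\mathcal{A}\colonequals\Pi^{*}B\Pi$. This matrix has polynomial size, and it is a contraction on $L_{2}$. Its $L_{p}\to L_{q}$ norm $\|\mathcal{A}\|$ is a known multiple of its $\ell_{p}\to\ell_{q}$ norm.

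\smallskip
\textbf{Step 2: completeness.}
Suppose $\ell$ satisfies a $1-\zeta$ fraction of the edges, and let $f(w,x)\colonequals x_{\ell(w)}$. Then $(\Pi f)(v,\cdot)$ is linear. Its coefficient of $x_{\ell(v)}$ is the fraction of satisfied edges at $v$. Since $|f|=1$,
$$\|\mathcal{A}\|\geq\langle f,\mathcal{A}f\rangle\geq\rho^{2}(1-\zeta)^{2}\geq(1-\epsilon)^{3}.$$

\smallskip
\textbf{Step 3: few vertices have an influential coordinate.}
Suppose now that the value is at most $\zeta$. Let $\|f\|_{p}\leq1$ and $\|g\|_{q^{*}}\leq1$. Clipping changes $\langle g,\mathcal{A}f\rangle$ by at most $2\epsilon$, so assume that $|f|,|g|\leq L$. Put $F_{v}\colonequals(\Pi f)(v,\cdot)$ and $G_{v}\colonequals(\Pi g)(v,\cdot)$. Call $v$ \emph{bad} if $\Inf_{i}(F_{v})>\tau$ or $\Inf_{i}(G_{v})>\tau$ for some $i$, and \emph{good} otherwise.

We decode as in \cite{kkmo07}. If $\Inf_{i}(F_{v})>\tau$ for some $i$, give $v$ such a label $i$. Influences are convex and at most $L^{2}$. So at least a $\tau/(2L^{2})$ fraction of the neighbors $w$ of $v$ have $\Inf_{\pi_{vw}^{-1}(i)}(f(w,\cdot))\geq\tau/2$. Each $w$ has at most $2DL^{2}/\tau$ coordinates of influence at least $\tau/2$, and we label $w$ by a random one, if there is any. In expectation this satisfies at least a $\tau^{2}/(4DL^{4})$ fraction of the edges at $v$.

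By the choice of $\zeta$, such vertices $v$ make up at most an $\epsilon/L^{2}$ fraction of $V$. The same holds for $g$. So the bad vertices contribute at most $2\epsilon$ to $\langle g,\mathcal{A}f\rangle=\E_{v}\langle G_{v},BF_{v}\rangle$.

\smallskip
\textbf{Step 4: good vertices.}
Let $v$ be good. Let $F_{v}^{\rho}(x)\colonequals\sum_{S}\rho^{|S|}\widehat{F_{v}}(S)\prod_{i\in S}x_{i}$, which is the result of applying the noise operator to $F_{v}$. Let $\Phi$ be its part of degree at most $D$, and define $\Psi$ from $G_{v}$ in the same way. Multilinear monomials are Hermite polynomials, so
$$\langle G_{v},BF_{v}\rangle=\langle\Psi,Q\Phi\rangle_{L_{2}(\gamma_{n})}.$$
Using the coupling for $\Phi$, define $\widetilde{F}(X)\colonequals\E[F_{v}^{\rho}(x)\mid X]$. Then $|\widetilde{F}|\leq L$ and $\|\widetilde{F}\|_{p}\leq\|F_{v}\|_{p}$. Also
$$\|\widetilde{F}-\Phi\|_{L_{2}(\gamma_{n})}\leq\|F_{v}^{\rho}(x)-\Phi(x)\|_{2}+\|\Phi(x)-\Phi(X)\|_{2}\leq2\epsilon/L.$$
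Define $\widetilde{G}$ in the same way, using the coupling for $\Psi$. Since $Q$ is a contraction on $L_{2}$,
$$\langle G_{v},BF_{v}\rangle\leq\langle\widetilde{G},Q\widetilde{F}\rangle+4\epsilon
\leq\|Q\|_{p\to q}\|F_{v}\|_{p}\|G_{v}\|_{q^{*}}+4\epsilon.$$
By Cauchy--Schwarz and $p,q^{*}\geq2$, we have $\E_{v}[\|F_{v}\|_{p}\|G_{v}\|_{q^{*}}]\leq1$. Adding the errors from Step 3, we conclude that $\|\mathcal{A}\|\leq1/K+9\epsilon$.

\smallskip
Finally, replacing the numbers $\rho^{2k}m_{k}$ by rationals within $\epsilon$ of them changes $\|\mathcal{A}\|$ by at most $\epsilon$. The ratio of the bounds in Steps 2 and 4 tends to $K$ as $\epsilon\to0$, which proves the theorem.
\end{proof}

\end{document}
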